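\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\e{\varepsilon}
\def\f{\varphi}
\def\w{\omega}
\def\C{\mathbb C}
\def\BB{\mathbb B}
\def\KK{\mathbb K}
\def\wt{\widetilde}

\begin{document}

\title{Branched coverings over simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset B$ be a unital inclusion of $C^*$-algebras with $A$ simple. We prove that a conditional expectation $B\to A$ of finite index exists as soon as $B$ is a finitely generated $A$-module, or a Hilbert $A$-module with an equivalent norm. For separable $B$ it exists exactly when the inclusion is open and has uniformly bounded fibers on pure states. This carries the Pavlov--Troitsky description of branched coverings over to a non-commutative base. These statements fail without simplicity. The involution is automatic too: every semiprime algebra finitely generated on both sides over $A$ is a $C^*$-algebra, and every bimodule finitely generated on both sides is a Hilbert bimodule. The same method extends Kishimoto's outerness theorem to all irreducible endomorphisms of finite index.
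\end{abstract}

\maketitle

\section{Introduction}

Our aim is to recognize non-commutative branched coverings from topological or algebraic data, without being given a conditional expectation in advance.

Pavlov and Troitsky \cite{PT} relate three properties of a continuous surjection $p:Y\to X$ of compact Hausdorff spaces: $p$ is open with a bounded number of pre-images; $C(Y)$ is a Hilbert $C(X)$-module; there is a conditional expectation $C(Y)\to C(X)$ of finite index. They propose the last two as the definition of a branched covering for a general unital inclusion $A\subset B$. Two questions remain. What becomes of the first, topological, property? And does a module structure really produce an expectation? The equivalence in \cite[Theorem 1]{FK} concerns inner products that already come from an expectation.

We answer both questions when $A$ is simple. Call $A\subset B$ \emph{open} if extension of closed left submodules from $A^n$ to $B^n$ commutes with arbitrary intersections. Its \emph{degree} is the largest number of pairwise orthogonal pure states of $B$ having the same restriction to $A$. For commutative algebras these notions reduce to openness of $p$ and to the maximal number of pre-images (see Section \ref{sec:open}). Our main theorem is as follows.

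\begin{teo}\label{teo:main}
Let $A\subset B$ be a unital inclusion of $C^*$-algebras, where $A$ is simple. Consider the following properties.
\begin{enumerate}[\rm 1)]
\item The inclusion is open and has finite degree.
\item The right $A$-module $B$ has an $A$-valued inner product whose norm is equivalent to the $C^*$-norm.
\item There is a conditional expectation $E:B\to A$ topologically of index-finite type: $\kappa E-\mathrm{id}$ is positive for some $\kappa$ \cite{BDH,FK}.
\item The right $A$-module $B$ is algebraically finitely generated.
\item There is a conditional expectation $E:B\to A$ algebraically of index-finite type: $b=\sum_j u_jE(u_j^*b)$ for some $u_1,\dots,u_m\in B$ and all $b\in B$ \cite{Wat}.
\end{enumerate}
Then {\rm 2)--5)} are equivalent and imply {\rm 1)}. If $B$ is separable, all five are equivalent.
\end{teo}

\begin{proof}
The implication 5)$\Rightarrow$3) is \cite[Proposition 2.6.2]{Wat}, and 3)$\Rightarrow$2) follows by putting $\<x,y\>=E(x^*y)$. Proposition \ref{prop:hilbopen} gives 2)$\Rightarrow$1). Theorem \ref{teo:fgexp} gives 4)$\Rightarrow$5). Theorem \ref{teo:openfg} gives 1)$\Rightarrow$4) for separable $B$, and Theorem \ref{teo:hilbfg} gives 2)$\Rightarrow$4) in general.
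\end{proof}

Simplicity cannot be dropped. In Example \ref{ex:noexp}, $A=C[-1,1]$ and properties 1), 2), 4) hold, but there is no conditional expectation at all. We do not know whether separability is needed in the last assertion.

Property 4) does not mention the norm or the involution of $B$. In fact neither has to be given.

\begin{teo}\label{teo:mainring}
Let $A$ be a simple unital $C^*$-algebra and let $R\supset A$ be a complex algebra with the same unit, finitely generated as a left and as a right $A$-module. The following are equivalent.
\begin{enumerate}[\rm 1)]
\item $R$ has no non-zero nilpotent ideals.
\item The norm and the involution of $A$ extend to a $C^*$-algebra structure on $R$, and there is a conditional expectation $R\to A$ algebraically of index-finite type.
\end{enumerate}
\end{teo}

\begin{proof}
The implication 2)$\Rightarrow$1) is clear. The converse follows from Theorems \ref{teo:ring} and \ref{teo:fgexp}.
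\end{proof}

For $A=\C$ this is Wedderburn's theorem. Both results rest on Theorem \ref{teo:bimod}: over simple unital $C^*$-algebras, any purely algebraic bimodule that is finitely generated on both sides is projective, semisimple, and a Hilbert bimodule of finite type. The source of this rigidity is Theorem \ref{teo:closed}, which says that a finitely generated $A$-bimodule inside the injective envelope $I(A)$ already lies in $A$.

The same tool solves the problem, studied by Izumi \cite{I02,I24}, of extending Kishimoto's theorem \cite[Lemma 1.1]{Kis} from automorphisms to endomorphisms. An injective endomorphism $\rho$ of $A$ is \emph{irreducible} if $\rho(A)'\cap M(A)=\C$. It has \emph{finite index} if there is a conditional expectation $A\to\rho(A)$ topologically of index-finite type.

\begin{teo}\label{teo:mainouter}
Let $A$ be a simple $C^*$-algebra, not necessarily unital or separable. Let $\rho$ be an irreducible endomorphism of finite index which is not an inner automorphism. Then $\rho$ is properly outer: for each $a\in A$ and each non-zero hereditary subalgebra $D\subset A$,
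$$
\inf\{\|da\rho(d)\| : d\in D_+,\ \|d\|=1\}=0.
$$
\end{teo}

\begin{proof}
This is Theorem \ref{teo:outer}(i), after taking adjoints.
\end{proof}

Let us describe the closest earlier work. The topological side of \cite{PT} was developed by Blanchard and Gogi\'c \cite{BG} and by Chirvasitu \cite{Chi}, who constructed finite-index expectations for continuous subhomogeneous bundles over compact metrizable spaces. There the base algebra is central. For simple algebras, the implication 3)$\Rightarrow$5) is due to Izumi \cite{I02}. His theory, like those of \cite{Wat,FK,KW}, starts from a given expectation or from given compatible inner products. Special cases of Theorem \ref{teo:closed} amount to Sakai's theorem on derivations of simple algebras \cite{Sak}, and to the theorem of Sait\^o and Wright \cite{SW} that their outer automorphisms remain outer on the injective envelope. Separable algebra objects in a given tensor $C^*$-category were unitarized in \cite{CGGH,GYZ}; Theorem \ref{teo:mainring} assumes neither that kind of separability nor a unitary structure on the bimodule. Theorem \ref{teo:mainouter} was proved by Izumi under a finite depth assumption \cite[Theorem 7.5]{I02} and for separable purely infinite algebras \cite{I24}.

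Section \ref{sec:open} introduces openness and degree and contains the examples. Section \ref{sec:env} treats the injective envelope, and Section \ref{sec:hilb} constructs inner products and expectations. Section \ref{sec:cov} derives finite generation from the topological property. Sections \ref{sec:ring} and \ref{sec:outer} deal with Theorems \ref{teo:mainring} and \ref{teo:mainouter}.

\section{Open inclusions of finite degree. Examples}\label{sec:open}

Unless the contrary is stated, algebras, inclusions, homomorphisms and modules are unital. Complex scalars act in the same way on both sides of a bimodule. Finite generation is always meant algebraically. Inner products are linear in the second variable, and $\w_\eta=\<\eta,\cdot\,\eta\>$. We abbreviate ``unital completely positive'' to ucp. We use Kadison's transitivity theorem freely, including its versions for self-adjoint and unitary elements and for finitely many inequivalent irreducible representations \cite[2.8]{Dix}.

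Let $A\subset B$ be an inclusion of $C^*$-algebras. For a closed left submodule $L$ of the module of rows $A^n$, let $[BL]\subset B^n$ be the closed linear span of the rows $bl$ with $b\in B$, $l\in L$. Two pure states are \emph{orthogonal} if their distance is $2$. Equivalently, they are inequivalent or are given by orthogonal vectors in one irreducible representation.

\begin{dfn}
The inclusion $A\subset B$ is \emph{open} if
\begin{equation}\label{eq:open}
\Big[B\bigcap_i L_i\Big]=\bigcap_i\,[BL_i]
\end{equation}
for every $n$ and every family of closed left submodules $L_i\subset A^n$. Its \emph{degree} is the supremum of the numbers $m$ such that $B$ has $m$ pairwise orthogonal pure states with the same restriction to $A$.
\end{dfn}

Here closed left ideals play the role of open sets, as in Akemann's non-commutative topology \cite{Ake}. An algebraic analogue of \eqref{eq:open} defines the content modules of Ohm and Rush \cite{OR}.

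\begin{prop}
Let $p:Y\to X$ be a continuous surjection of compact Hausdorff spaces. The inclusion $A=C(X)\subset B=C(Y)$ has degree $\sup_x\#p^{-1}(x)$. It is open if and only if $p$ is open.
\end{prop}

\begin{proof}
The first assertion is clear. For the maximal ideals of the points of a set $S\subset X$, condition \eqref{eq:open} reads $p^{-1}(\overline S)=\overline{p^{-1}(S)}$. This holds for all $S$ exactly when $p$ is open.

Conversely, let $p$ be open. For a closed submodule $L\subset A^n$ put $L(x)=\{l(x):l\in L\}$. By a partition of unity argument, $L$ consists of all $l$ with $l(x)\in L(x)$ for every $x$, and $[BL]$ consists of all $b$ with $b(y)\in L(p(y))$ for every $y$. Take $b\in\bigcap_i[BL_i]$ and let $M(x)$ be the span of $b(p^{-1}(x))$. Since $p$ is open, $M$ is lower semicontinuous. By Michael's selection theorem, each vector of $M(x)$ is a value of a continuous selection of $M$. All such selections belong to $\bigcap_iL_i$. Hence $b\in[B\bigcap_iL_i]$.
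\end{proof}

\begin{prop}\label{prop:hilbopen}
Let $A\subset B$ be any inclusion. Suppose $B$ has an $A$-valued inner product with $C^{-1}\|b\|\le\|\<b,b\>\|^{1/2}\le C\|b\|$. Then the inclusion is open and has degree at most $C^4$.
\end{prop}

\begin{proof}
A row $b=(b_1,\dots,b_n)$ belongs to $[BL]$ if and only if the row $(\<x,b_j\>)_j$ belongs to $L$ for every $x\in B$. Necessity follows from $A$-linearity. Sufficiency holds because the operators $\sum_ky_k\<x_k,\cdot\>$ approximate the identity on finite sets. This description gives \eqref{eq:open}.

Let $\psi_1,\dots,\psi_m$ be orthogonal pure states with a common restriction $\f$. Transitivity and functional calculus provide pairwise orthogonal positive contractions $b_i$ with $\psi_i(b_i)=1$. For every $b$ and $t>0$ we have $\|b(\<b,b\>+t)^{-1/2}\|\le C$, so $b^*b\le C^2\<b,b\>$. Therefore $1\le C^2\f(\<b_i,b_i\>)$. On the other hand, $\sum_i\<b_i,b_i\>$ is the average of $\<b,b\>$ over the contractions $b=\sum_i\pm b_i$, so it is at most $C^2$. Thus $m\le C^4$.
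\end{proof}

\begin{ex}\label{ex:noexp}
Put $s=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and
$$
B=\{f\in C([0,1],M_2): f(0)\in\C1+\C s\}.
$$
Let $A$ consist of the diagonal functions in $B$. They are scalar at $0$, so $A\cong C[-1,1]$. Each matrix has a unique expression $d_1+sd_2$ with diagonal $d_1,d_2$. Hence $B=A\oplus sA$ is a free module of rank two, and properties 1), 2), 4) of Theorem \ref{teo:main} hold.

Suppose $E:B\to A$ is a conditional expectation. For $g\in C_0(0,1]$ the functions $ge_{ii}$ and $ge_{ii}\,s\,ge_{ii}$ belong to $A$. So the bimodule property forces $E(s)(t)=\frac1{\sqrt2}\operatorname{diag}(1,-1)$ for $t>0$. This is impossible, since $E(s)(0)$ is scalar. Thus, for a general base, a Hilbert module structure as in \cite[Definitions 1.2 and 1.4]{PT} need not yield an expectation.
\end{ex}

\begin{ex}
Openness cannot be omitted from 1). Let $A$ be the CAR algebra acting irreducibly on $H$, and let $B=A+\KK(H)$. Every pure state of $B$ is a vector state or a pure state of the quotient $A$, so the degree is $2$. The ideal $\KK(H)$ is a sub-bimodule of $B$ which is not finitely generated on the right. By Theorem \ref{teo:bimod} below, 4) fails.
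\end{ex}

\section{Finitely generated bimodules and the injective envelope}\label{sec:env}

For a pure state $\f$ of $A$ put $L_\f=\{a:\f(a^*a)=0\}$. Recall that $\ker\f=L_\f+L_\f^*$. An \emph{excising net} for $\f$ is a net $d_\a=1-e_\a$, where $e_\a$ is an approximate unit of $L_\f\cap L_\f^*$ (cf.\ \cite{AAP}). We have $\f(d_\a)=1$ and $ld_\a\to0$ for $l\in L_\f$. Consequently $d_\a(a-\f(a))d_\a\to0$ for $a\in A$. The first two lemmas are standard.

\begin{lem}\label{lem:exc}
If $A\subset D$ and $c\in D_+$, then $\lim_\a\|d_\a cd_\a\|$ is the maximum of $\psi(c)$ over the states $\psi$ of $D$ extending $\f$.
\end{lem}

\begin{proof}
Each extension satisfies $\psi(c)=\psi(d_\a cd_\a)$. Conversely, choose states $\psi_\a$ with $\psi_\a(d_\a cd_\a)=\|d_\a cd_\a\|$. Any cluster point of $\psi_\a(d_\a\cdot d_\a)$ is a positive functional of norm at most one which vanishes on $L_\f$. So it equals $t\psi$ for an extension $\psi$ and some $t\le1$.
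\end{proof}

In Lemma \ref{lem:tr} and Proposition \ref{prop:key} the simple algebra $A$ may be non-unital. We put $\wt A=A$ if $A$ is unital, and let $\wt A$ be the unitization otherwise. Every non-zero closed ideal of $\wt A$ contains $A$.

\begin{lem}\label{lem:tr}
Let $A$ be simple and let $d\in\wt A_+$, $\|d\|=1$. There is a net of contractions of the form
$$
s=\sum_{k=1}^r x_kd^2x_k^*,\qquad x_k\in\wt A,\quad \Big\|\sum_kx_kx_k^*\Big\|\le2,
$$
such that $sa\to a$ for $a\in A$. If $A$ is unital, one can take $s=1$.
\end{lem}

\begin{proof}
Put $f=(d^2-\frac12)_+\ne0$, so that $f^2\le2fd^2f$. The contractions of the form $\sum_kz_kfd^2fz_k^*$ contain an approximate unit of the closed ideal generated by $f$. If $A$ is unital, they contain $1$. Take $x_k=z_kf$.
\end{proof}

The injective envelope $I(A)$ of a $C^*$-algebra $A$ is an injective $C^*$-algebra containing $A$. A ucp map on $I(A)$ which is completely isometric on $A$ is completely isometric \cite{Ham}. Recall also that a ucp map which is the identity on $A$ is an $A$-bimodule map.

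\begin{prop}\label{prop:key}
Let $A$ be simple and let $z\in I(\wt A)^n$ be a column. Suppose there is $C>0$ such that for any $x_1,\dots,x_r\in\wt A$ one can find $\mu_1,\dots,\mu_r\in M_n(\wt A)$ with
\begin{equation}\label{eq:row}
zx_k=\mu_kz,\qquad\Big\|\sum_k\mu_k\mu_k^*\Big\|\le C^2\Big\|\sum_kx_kx_k^*\Big\|.
\end{equation}
Then $zA\subset A^n$.
\end{prop}

\begin{proof}
Fix a pure state $\f$ of $\wt A$ which is non-zero on $A$. Let $\psi$ be a state of $I(\wt A)$ extending $\f$, with GNS representation $\sigma$ and cyclic vector $\xi$. Let $P$ be the projection onto the closure $H$ of $\sigma(\wt A)\xi$. The representation of $\wt A$ on $H$ is irreducible and faithful. Hence $\Phi=P\sigma(\cdot)|_H$ is completely isometric.

Put $T=(1-P)\sigma(z)|_H$. For any unit vectors $\eta,\eta'\in H$ there is a unitary $x\in\wt A$ with $\sigma(x)\eta=\eta'$. By \eqref{eq:row}, $T\eta'=\sigma(\mu)T\eta$ with $\|\mu\|\le C$. Therefore $T^*T\ge C^{-2}\|T\|^2$, and
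$$
\|z\|^2=\|\Phi(z)^*\Phi(z)\|=\|\Phi(z^*z)-T^*T\|\le\|z\|^2-C^{-2}\|T\|^2 .
$$
So $T=0$ and $\sigma(z)\xi\in H^n$. By transitivity there is a column $a_\psi\in\wt A^n$ with $\|z-a_\psi\|_\psi=0$, where $\|y\|_\psi=\psi(y^*y)^{1/2}$.

Fix one extension $\psi_0$ and put $a=a_{\psi_0}$. Given another extension $\psi$, put $a'=a_{(\psi+\psi_0)/2}$. Then $\|z-a'\|_\psi=\|z-a'\|_{\psi_0}=0$. Since $\psi$ and $\psi_0$ agree on $\wt A$, we get $\|a-a'\|_\psi=\|a-a'\|_{\psi_0}=0$. Thus $\|z-a\|_\psi=0$ for every extension $\psi$.

Let $\e>0$. By Lemma \ref{lem:exc} there is $d\in\wt A_+$ of norm one with $\|(z-a)d\|<\e$. Take $s$ and $x_k$ as in Lemma \ref{lem:tr}, and $\mu_k$ as in \eqref{eq:row}. Then
$$
\Big\|zs-\sum_k\mu_kad^2x_k^*\Big\|=\Big\|\sum_k\mu_k\cdot(z-a)d\cdot dx_k^*\Big\|\le2C\e .
$$
Multiplying on the right by $c\in A$ and letting $s$ run through the net, we obtain $\operatorname{dist}(zc,A^n)\le2C\e\|c\|$. Since $\e$ is arbitrary, $zc\in A^n$.
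\end{proof}

To verify \eqref{eq:row} we use the following results of Haagerup \cite{Haa} (see also \cite[Chapter 7]{Pis}).

\begin{teo}\label{teo:haa}
Let $\rho:B\to\BB(K)$ be a bounded homomorphism of a $C^*$-algebra.
\begin{enumerate}[\rm (i)]
\item There is a constant $C$ with $\|\sum_k\rho(b_k)^*\rho(b_k)\|\le C\|\sum_kb_k^*b_k\|$ for all finite families $b_k\in B$.
\item If $\rho$ has a finite cyclic set, it is similar to a $*$-representation.
\end{enumerate}
\end{teo}

Let $X$ be a $B$-$A$-bimodule which is finitely generated on the right. Write $X=A^n/N$, where $N$ is a right submodule of columns. The action of $b\in B$ is induced by a matrix $m_b\in M_n(A)$ with $m_bN\subset N$. We call any such matrix a \emph{lift} of $b$. We say that $X$ is a \emph{Banach bimodule} if $N$ is closed and the left action is bounded for the quotient norm. In this case each $b$ has a lift of norm at most a fixed multiple of $\|b\|$.

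For closed $N$, let $J$ be the closed right ideal of matrices whose columns lie in $N$. Let $e_\a$ be an increasing approximate unit of $J\cap J^*$, and put
$$
q=1-\sup_\a e_\a\in M_n(A^{**}).
$$

\begin{lem}\label{lem:pres}
Suppose $N$ is closed.
\begin{enumerate}[\rm (i)]
\item If $B$ is simple, then $X$ is a Banach bimodule.
\item If $X$ is a Banach bimodule, then $qN=0$, and $\rho(b)=qm_b=qm_bq$ defines a bounded homomorphism $B\to qM_n(A^{**})q$. Moreover, there is $C$ such that any $b_1,\dots,b_r\in B$ have lifts $m_k$ with $\|\sum_km_k^*m_k\|\le C\|\sum_kb_k^*b_k\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each $b$ acts boundedly, because it has a lift. Every homomorphism $\theta$ from a simple unital $C^*$-algebra $B$ to a Banach algebra is bounded; we recall the argument (cf.\ \cite{Joh}). The elements $a$ for which $x\mapsto\theta(ax)$ is bounded form an ideal. If $\theta$ is unbounded, this ideal is zero and $B$ is infinite-dimensional. Take a sequence of pairwise orthogonal non-zero positive elements $a_i$. Choose $x_i$ with $\|a_ix_i\|\le2^{-i}$ and $\|\theta(a_i^2x_i)\|>i\|\theta(a_i)\|$. For $x=\sum a_ix_i$ we have $a_ix=a_i^2x_i$. So $\|\theta(x)\|>i$ for all $i$, which is absurd.

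(ii) The net $e_\a$ is a left approximate unit of $J$, so $qN=0$. The columns of $m_be_\a$ lie in $N$, so $qm_b(1-q)=0$. Two lifts of $b$ differ by an element of $J$. Hence $\rho$ is a well-defined bounded homomorphism. Along with $m_{b_k}$, the matrices $m_k=(1-e_\a)m_{b_k}$ are lifts of $b_k$, and
$$
\Big\|\sum_km_k^*m_k\Big\|\le\Big\|\sum_km_{b_k}^*(1-e_\a)m_{b_k}\Big\|
\longrightarrow\Big\|\sum_k\rho(b_k)^*\rho(b_k)\Big\|.
$$
The convergence holds because, for a decreasing net of continuous functions on the compact state space, the maxima tend to the maximum of the limit. Now apply Theorem \ref{teo:haa}(i).
\end{proof}

\begin{teo}\label{teo:closed}
Let $A$ be a simple unital $C^*$-algebra and let $Y\subset I(A)$ be an $A$-sub-bimodule which is finitely generated on one side. Then $Y\subset A$.
\end{teo}

\begin{proof}
Passing to $Y^*$ if necessary, write $Y=yA^n$ for a row $y$. The kernel $N$ of $v\mapsto yv$ is closed, so Lemma \ref{lem:pres} applies to $Y=A^n/N$ with $B=A$. Given $x_1,\dots,x_r\in A$, it provides $m_k\in M_n(A)$ with $x_k^*y=ym_k$ and $\|\sum m_k^*m_k\|\le C\|\sum x_kx_k^*\|$. Apply Proposition \ref{prop:key} to $z=y^*$ and $\mu_k=m_k^*$.
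\end{proof}

\section{Finitely generated bimodules and Hilbert $C^*$-modules}\label{sec:hilb}

We shall use two elementary facts.

\begin{lem}\label{lem:elem}
\begin{enumerate}[\rm (i)]
\item A dense submodule of a finitely generated Banach module is the whole module.
\item If the space $K$ of a $*$-representation of $B$ is a finitely generated $B$-module, then the commutant is finite-dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the open mapping theorem, the pre-image of the submodule in $A^n$ is dense. So it contains the columns of an invertible matrix.

(ii) Let $\xi_1,\dots,\xi_r$ be generators. By the open mapping theorem, each unit vector equals $\sum b_j\xi_j$ with $\|b_j\|\le C$. So each non-zero projection $P$ of the commutant satisfies $\sum_j\|P\xi_j\|^2\ge1/(rC^2)$. This bounds the size of an orthogonal family of such projections.
\end{proof}

An $A$-valued inner product on a $B$-$A$-bimodule is \emph{invariant} if $\<bx,x'\>=\<x,b^*x'\>$ for all $b\in B$.

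\begin{prop}\label{prop:form}
Let $A$ be simple and let $B$ be any $C^*$-algebra. Let $X=A^n/N$ be a non-zero Banach $B$-$A$-bimodule which is also finitely generated on the left.
\begin{enumerate}[\rm (i)]
\item There is an irreducible representation $H$ of $A$ with $qH^n\ne0$. The action of $\rho$ on $qH^n$ is similar to a $*$-representation with finite-dimensional commutant.
\item $X$ has a non-zero quotient bimodule which is projective on the right.
\item If $X$ is projective on the right, it has an invariant inner product whose norm is equivalent to the quotient norm.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The right ideal $J$ is proper, so some pure state of $M_n(A)$ vanishes on it. This gives $H$. We regard $A$ as a subalgebra of $\BB(H)$ and put $K=qH^n$. Let the classes $x_1,\dots,x_r$ of the columns $v_1,\dots,v_r$ generate $X$ on the left. By the open mapping theorem, for each $v\in A^n$ we have
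\begin{equation}\label{eq:gen}
qv=\sum_j\rho(b_j)qv_j\quad\text{with}\quad\|b_j\|\le C\|v\|.
\end{equation}
For a unit vector $\xi\in H$ we have $H=A\xi$, so the vectors $qv_j\xi$ generate $K$ as a $B$-module. Apply Theorem \ref{teo:haa}(ii) and Lemma \ref{lem:elem}(ii).

(ii) By (i) there is a positive invertible operator $k$ on $K$ such that $\sigma=k^{1/2}\rho(\cdot)k^{-1/2}$ is a $*$-representation. Extend $k$ by zero to $H^n$. Then $kN=0$ and $km_b=m_{b^*}^*k$. Choose a ucp map $\Theta:\BB(H)\to I(A)$ which is the identity on $A$, and apply it entrywise. The positive matrix $g=\Theta(k)\in M_n(I(A))$ satisfies
\begin{equation}\label{eq:inv}
gN=0,\qquad gm_b=m_{b^*}^*g.
\end{equation}
Hence $\<v+N,v'+N\>=v^*gv'$ is a positive invariant form on $X$ with values in $I(A)$.

The span $Y$ of its values is an $A$-bimodule. Since $\<\sum b_jx_j,x'\>=\sum\<x_j,b_j^*x'\>$, it is generated on the right by the entries of the rows $v_j^*g$. By Theorem \ref{teo:closed}, $Y\subset A$. That is, $g\in M_n(A)$.

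Let us show that $g\ne0$. Fix $v\in A^n$ with $qv\xi\ne0$. For a unit vector $\eta\in H$ choose a unitary $u\in A$ with $u\eta=\xi$, and apply \eqref{eq:gen} to $vu$. This gives
$$
\|qv\xi\|\le C\|\rho\|\,\|v\|\sum_j\|qv_j\eta\|.
$$
Hence $\sum v_j^*kv_j\ge c$ for some number $c>0$. Applying $\Theta$, we get $\sum v_j^*gv_j\ge c$.

Now regard $g$ as an operator on $H^n$. By \eqref{eq:inv}, $g=qgq$, and the operator $k^{-1/2}gk^{-1/2}$ on $K$ commutes with $\sigma(B)$. By (i) this operator has finite spectrum, so $g$ has closed range. Therefore $0$ is not an accumulation point of the spectrum of $g$, and the support projection $e$ of $g$ belongs to $M_n(A)$. The null space of the form is the sub-bimodule $(1-e)A^n/N$. The quotient by it is the non-zero projective module $eA^n$.

(iii) In this case $N$ is a direct summand of $A^n$, hence an orthogonal one. So $q\in M_n(A)$ and $N=(1-q)A^n$. Applying $\Theta$ to $c_1q\le k\le c_2q$, where $c_1>0$, gives $c_1q\le g\le c_2q$.
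\end{proof}

\begin{teo}\label{teo:bimod}
Let $A$ and $B$ be simple unital $C^*$-algebras. Let $X$ be an algebraic $B$-$A$-bimodule, finitely generated on each side. Then $X$ is projective on each side. It is a Hilbert $A$-module for an invariant inner product, and likewise a left Hilbert $B$-module. It is a finite direct sum of algebraically simple bimodules, and each of its sub-bimodules is an orthogonal direct summand.
\end{teo}

\begin{proof}
First let $X=A^n/N$ be a simple bimodule. The closure $\overline N$ is invariant under all lifts, and it is proper by Lemma \ref{lem:elem}(i). So $\overline N=N$. By Lemma \ref{lem:pres}(i) and Proposition \ref{prop:form}(ii), $X$ is projective on the right. Passing to the opposite algebras, we see that it is projective on the left.

A general $X\ne0$ has a maximal proper sub-bimodule $X_1$. By the case just treated, $X_1$ is a direct summand on each side, so it is again finitely generated on each side. Continuing, we obtain a chain $X\supset X_1\supset X_2\supset\dots$ with simple quotients, which can stop only at $0$. Each $X/X_i$ is projective on the right. So the pre-image of $X_i$ in $A^n$ is $(1-q_i)A^n$ for a strictly increasing sequence of projections $q_i\in M_n(A)$.

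Apply Proposition \ref{prop:form}(i) to $A^n/\overline N$. We have $q_i\le q$ and $q_im_b(1-q_i)=0$. Therefore the closed subspaces $(q-q_i)H^n$ are $\rho$-invariant. They decrease strictly, because $H$ is faithful. Hence the chain is finite, and $X$ is projective on each side.

Proposition \ref{prop:form}(iii) now gives the right inner product, and the left one is obtained by symmetry. A direct summand of a finitely generated projective Hilbert module is an orthogonal summand, and the orthogonal complement of a sub-bimodule is a sub-bimodule. So $X$ is the direct sum of the simple quotients of the chain. Being semisimple, it has every sub-bimodule as a direct summand.
\end{proof}

By the open mapping theorem the left and right Hilbert norms are equivalent. Thus $X$ is a Hilbert $C^*$-bimodule of finite type in the sense of \cite{KW}.

\begin{teo}\label{teo:fgexp}
Let $A\subset B$, where $A$ is simple and $B$ is a finitely generated right $A$-module. Then there is a conditional expectation $B\to A$ algebraically of index-finite type.
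\end{teo}

\begin{proof}
Taking adjoints shows that $B$ is also finitely generated on the left. By Theorem \ref{teo:bimod} it is a projective right $A$-module. Now consider $B$ as a $B$-$A$-bimodule. It is generated by $1$ on the left, and it is a Banach bimodule by the open mapping theorem. Proposition \ref{prop:form}(iii) gives a $B$-invariant inner product.

For $a\in A$ we have $\<1,1\>a=\<1,a\>=\<a^*,1\>=a\<1,1\>$. So $\<1,1\>$ is a positive scalar, and we normalize it to be $1$. Then $E(b)=\<1,b\>$ is a unital $A$-bimodule map with $E(x^*y)=\<x,y\>$, hence a conditional expectation. A finitely generated projective Hilbert module has a finite frame, that is, a family $u_j$ with $b=\sum u_j\<u_j,b\>$ for all $b$. This is the required quasi-basis.
\end{proof}

\section{Branched coverings and finitely generated modules}\label{sec:cov}

In Lemmas \ref{lem:fib}--\ref{lem:onto} we assume that $A$ is simple, $B$ is separable, and $A\subset B$ is open of degree $n<\infty$. We first prove finite generation in one generic representation. Openness will then carry the resulting relations back to $B$.

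For a pure state $\f$ of $A$, take a maximal orthogonal family $\psi_1,\dots,\psi_r$ of its pure extensions. Here $1\le r\le n$. Put
$$
\wt\f=\frac1r(\psi_1+\dots+\psi_r).
$$

\begin{lem}\label{lem:fib}
\begin{enumerate}[\rm (i)]
\item The state $\wt\f$ does not depend on the family, and each state extension of $\f$ is at most $n\wt\f$.
\item For an excising net of $\f$ we have $\lim_\a\|bd_\a\|^2\le n\wt\f(b^*b)$. Moreover, $\wt\f(b^*b)=0$ if and only if $b\in[BL_\f]$.
\item Every vector of the GNS space of $\wt\f$ has the form $b\xi$, where $\xi$ is the cyclic vector. This space is a finite direct sum of irreducible representations of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In an irreducible representation $\sigma$ of $B$, a unit vector defines an extension of $\f$ exactly when it lies in the subspace $K_\sigma^\f$ annihilated by $\sigma(L_\f)$. A maximal orthogonal family amounts to a choice of an orthonormal basis in each non-zero $K_\sigma^\f$, where $\sigma$ runs through the equivalence classes. So $r\wt\f(b)$ is the sum of the traces of the compressions of $\sigma(b)$ to these subspaces. This is independent of the bases and dominates every pure extension. The extensions form a closed face of the state space, so the Krein--Milman theorem gives the bound for all of them.

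(ii) The inequality follows from (i) and Lemma \ref{lem:exc}. If $\wt\f(b^*b)=0$, it gives $b=\lim b(1-d_\a)\in[BL_\f]$. The converse is clear.

(iii) The first assertion follows from transitivity, which also shows that the GNS space is the sum of those of the $\psi_i$. Let $\sigma$ be an irreducible representation of $B$. Let $k_1,\dots,k_m$ be unit vectors in the ranges of pairwise orthogonal projections of $\sigma(A)'$. The $m$ vectors $m^{-1/2}\sum_je^{2\pi ijl/m}k_j$, $l=1,\dots,m$, are orthonormal and define the same state of $A$. Hence $m\le n$, and $\sigma|_A$ is a finite sum of irreducible representations.
\end{proof}

Let $K$ be the GNS space of $\wt\f$, with cyclic vector $\xi$. Let $P$ be the projection onto the irreducible $A$-subspace $H=A\xi$. We regard $A$ as a subalgebra of $\BB(H)$ and define a ucp $A$-bimodule map
$$
F:B\to\BB(H),\qquad F(b)=Pb|_H .
$$
For a unit vector $\eta\in H$ put $\f_\eta=\w_\eta|_A$ and $L_\eta=L_{\f_\eta}$. We have $\eta=v\xi$ for a unitary $v\in A$, and the construction of $\wt\f$ commutes with conjugation by $v$. Hence $\wt\f_\eta=\w_\eta$ on $B$. In particular,
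\begin{equation}\label{eq:kill}
b\eta=0\iff b\in[BL_\eta].
\end{equation}
Since $\bigcap_\eta L_\eta=0$, openness implies that $B$ acts faithfully on $K$.

\begin{lem}\label{lem:gen}
The state $\f$ can be chosen with the following property. If $b\in B$, $a\in A$ and $F(b)\xi=a\xi$, then $\|(F(b)-a)d_\a\|\to0$ for an excising net of $\f$.
\end{lem}

\begin{proof}
The pure state spaces $\mathcal P(A)$ and $\mathcal P(B)$ are Polish. The $r$-tuples of orthogonal pure states with a common pure restriction form a Borel subset of $\mathcal P(B)^r$. Its image $S_r\subset\mathcal P(A)$ is analytic. For an open set $U$ of states of $B$, let $S_r(U)$ be the image of those tuples whose mean lies in $U$. This set is analytic too, and
$$
\{\chi\in\mathcal P(A):\wt\chi\in U\}=\bigcup_{r\le n}\big(S_r(U)\setminus S_{r+1}\big).
$$
Analytic sets have the Baire property \cite[21.6]{Kec}. So $\chi\mapsto\wt\chi$ is Baire measurable. By separability, so are the functions
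$$
g_b(\chi)=\sup\{|\wt\chi(a^*b)|:a\in A,\ \|a\|\le1\}.
$$

We have $|g_b-g_{b'}|\le\|b-b'\|$. Hence, by \cite[8.38]{Kec}, there is one comeager set $G\subset\mathcal P(A)$ such that every restriction $g_b|_G$ is continuous. Shrinking $G$, we make it invariant under conjugation by a countable dense subgroup $\Gamma$ of the unitary group of $A$. Take $\f\in G$.

For each unit vector $\eta\in H$, transitivity gives $g_b(\f_\eta)=\|F(b)\eta\|$. Replacing $b$ by $b-a$, we may assume $a=0$ and $g_b(\f)=0$. Given $\e>0$, choose an open neighborhood $W$ of $\f$ with $g_b<\e$ on $W\cap G$. The vectors $\Gamma\xi$ are dense in the unit sphere of $H$, and their states belong to $G$. Therefore $\|F(b)\eta\|\le\e$ whenever $\f_\eta\in W$.

Suppose that along a subnet there are unit vectors $\eta_\a\in H$ with $\|F(b)d_\a\eta_\a\|>\e$. The norms of $d_\a\eta_\a$ are then bounded away from zero. Since $ld_\a\to0$ for $l\in L_\f$, the states of the normalized vectors converge to $\f$ on $A$. This contradicts the preceding estimate.
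\end{proof}

Fix such a state $\f$. For a row $u=(u_1,\dots,u_m)$ over $B$, note that
\begin{equation}\label{eq:rownorm}
\|F(u^*u)\|=\|u|_{H^m}\|^2=\Big\|\sum_iu_iPu_i^*\Big\|.
\end{equation}

\begin{lem}\label{lem:pp}
There is $\kappa$ such that $\|u\|^2\le\kappa\|F(u^*u)\|$ for all finite rows $u$ over $B$.
\end{lem}

\begin{proof}
Let $\chi$ be any pure state of $A$. We claim that there are unit vectors $\xi_i\in H$ whose states converge on $B$ to an extension $\psi$ of $\chi$ with $\wt\chi\le c\psi$ for some $c$.

Choose $h$ such that $1-h$ is a strictly positive contraction in $L_\chi\cap L_\chi^*$. Then $\chi$ is the only state with value $1$ at $h$. If $1$ is isolated in the spectrum of $h$, then $h$ fixes a unit vector of $H$, and a constant sequence proves the claim.

Otherwise choose continuous functions $f_i:[0,1]\to[0,1]$ with disjoint supports in $(0,1)$ which converge to $1$, each $f_i$ being equal to $1$ near some point of the spectrum. Put $h_i=f_i(h)\in L_\chi$, and take unit vectors $\xi_i\in H$ with $h_i\xi_i=\xi_i$. Their states converge to $\chi$ on $A$. After passing to a subsequence, they converge to some $\psi$ on $B$.

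Suppose $\psi(b^*b)=0$. Passing to a further subsequence, assume $\sqrt n\,\|b\xi_i\|<2^{-i}$. By Lemma \ref{lem:fib}(ii) there are $c_i\in A$ with $c_i\xi_i=\xi_i$ and $\|bh_ic_i\|<2^{-i}$. The element
$$
b'=b-\sum_ibh_ic_ih_i
$$
annihilates every $\xi_i$. By \eqref{eq:kill} and openness, $b'\in[B\bigcap_iL_{\xi_i}]\subset[BL_\chi]$. The series also lies in $[BL_\chi]$. Hence $b\in[BL_\chi]$, so $\wt\chi(b^*b)=0$.

Since $\psi\le n\wt\chi$, we have $\psi=\<t\zeta,\cdot\,\zeta\>$, where $\zeta$ is the GNS vector of $\wt\chi$ and $t\ge0$ commutes with $B$. We have just shown that $tb\zeta=0$ implies $b\zeta=0$. By Lemma \ref{lem:fib}(iii), $t$ is injective and lies in a finite-dimensional algebra. So it is invertible, and the claim follows.

Now write $K=H_1\oplus\dots\oplus H_s$ with $H_j$ irreducible for $A$. Take a unit vector $k\in H_j$ and apply the claim to $\chi=\w_k|_A$. By Lemma \ref{lem:fib}(i), $\w_k\le\kappa_j\psi$ for some $\kappa_j$. Every vector of $H_j^m$ equals $ak$ for a column $a\in A^m$, and
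$$
\|uak\|^2\le\kappa_j\lim_i\|ua\xi_i\|^2\le\kappa_j\|F(u^*u)\|\lim_i\|a\xi_i\|^2
=\kappa_j\|F(u^*u)\|\,\|ak\|^2.
$$
Since $K$ is faithful, $\kappa=\sum_j\kappa_j$ has the required property.
\end{proof}

The extremal argument in the next lemma is inspired by Izumi's passage from the Pimsner--Popa inequality to a quasi-basis \cite{I02}.

\begin{lem}\label{lem:onto}
There is a row $u\in B^m$ such that $u:H^m\to K$ is surjective.
\end{lem}

\begin{proof}
Let $\lambda$ be the supremum of $\|F(ww^*)\|$ over all finite rows $w$ with $\|F(w^*w)\|\le1$. By Lemma \ref{lem:pp}, $1\le\lambda\le\kappa$. Put $\e=1/(6\kappa)$. Choose such a row $w$ and a unit vector of $H$ whose state has a value $t>\lambda-\e$ at $F(ww^*)$. Multiplying $w$ on the left by a unitary of $A$, we may assume that this vector is $\xi$.

Take $a\in A$ with $a\xi=F(ww^*)\xi$. Then $\f(a)=t$. By Lemma \ref{lem:gen}, some $d=d_\a$ satisfies $\|d(F(ww^*)-t)d\|<\e$. Choose $x_k$ as in Lemma \ref{lem:tr} with $\sum x_kd^2x_k^*=1$. Let $u$ be the concatenation of the rows $x_kdw$. By \eqref{eq:rownorm},
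$$
\|F(u^*u)\|\le1,\qquad F(uu^*)=\sum_kx_kdF(ww^*)dx_k^*\ge t-2\e\ge\lambda-\frac1{2\kappa}.
$$

Let $v\in B$ with $\|vP\|=1$, and put $\delta=\|F(u^*v)\|$. The row $u'=(u,v)$ satisfies $\|F(u'^*u')\|\le1+\delta$. By Lemma \ref{lem:pp}, $\|F(vv^*)\|\ge\|v\|^2/\kappa\ge1/\kappa$. Hence
$$
\lambda(1+\delta)\ge\|F(uu^*)+F(vv^*)\|\ge\lambda+\frac1{2\kappa}.
$$
So $\delta\ge\delta_0:=1/(2\kappa^2)$. By homogeneity, $\|F(u^*v)\|\ge\delta_0\|vP\|$ for all $v\in B$.

Replace $v$ by $vd_\a$. The right-hand side is at least $\delta_0\|v\xi\|$. By Lemmas \ref{lem:gen} and \ref{lem:exc}, the left-hand side tends to $\|F(u^*v)\xi\|$. Thus $\|Pu^*k\|\ge\delta_0\|k\|$ for all $k=v\xi\in K$. An operator whose adjoint is bounded below is surjective.
\end{proof}

\begin{teo}\label{teo:openfg}
Let $A\subset B$ be open and of finite degree, with $A$ simple and $B$ separable. Then $B$ is a finitely generated right $A$-module.
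\end{teo}

\begin{proof}
Take $u$ from Lemma \ref{lem:onto} and a bounded right inverse $S:K\to H^m$. Fix $b\in B$ and put $T=Sb|_H$. Then $b\eta=uT\eta$ for $\eta\in H$, and $\|T\|\le M:=\|S\|\|b\|$.

For a unit vector $\eta\in H$ consider the closed left module of rows
$$
L'_\eta=\{(c_0,c)\in A\oplus A^m:c_0\eta+cT\eta=0\}.
$$
Choose a column $a\in A^m$ with $a\eta=T\eta$. By \eqref{eq:kill}, $b-ua\in[BL_\eta]$. The rows of the matrix $(a,-1_m)$ lie in $L'_\eta$. Hence
$$
(b,-u)=(b-ua,0)+u\,(a,-1_m)\in[BL'_\eta].
$$
By openness, $(b,-u)\in[B\bigcap_\eta L'_\eta]$.

Consequently, for $\e>0$ there are a row $\beta\in B^l$, a column $c_0\in A^l$ and a matrix $c\in M_{l,m}(A)$ with
$$
c_0=-cT\ \text{ on }H,\qquad\|b-\beta c_0\|<\e,\qquad\|u+\beta c\|<\e .
$$
For $t>0$ put $a_t=-c^*(cc^*+t)^{-1}c_0\in A^m$. On $H$ we have $a_t=c^*(cc^*+t)^{-1}cT$, so $\|a_t\|\le M$. Also $c_0+ca_t=-t(cc^*+t)^{-1}cT$ tends to $0$ in norm as $t\to0$. From
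$$
b-ua_t=(b-\beta c_0)+\beta(c_0+ca_t)-(u+\beta c)a_t
$$
we get $\limsup_{t\to0}\|b-ua_t\|\le(1+M)\e$.

Thus for every $b$ there is $a\in A^m$ with $\|a\|\le\|S\|\|b\|$ and $\|b-ua\|\le\|b\|/2$. Applying this to the successive remainders and summing gives $B=uA^m$.
\end{proof}

\begin{teo}\label{teo:hilbfg}
Let $A\subset B$ with $A$ simple. If $B$ has an $A$-valued inner product with an equivalent norm, then $B$ is a finitely generated right $A$-module.
\end{teo}

\begin{proof}
Call a pair of separable unital $C^*$-subalgebras $A_0\subset A$, $B_0\subset B$ \emph{admissible} if $A_0$ is simple and $\<B_0,B_0\>\subset A_0\subset B_0$. Every separable subalgebra of $A$ lies in a simple separable one \cite[II.8.5]{Bla}, and simplicity passes to closures of increasing unions. Enlarging the two algebras alternately, we see that every separable subset of $B$ lies in the larger algebra of an admissible pair. The pair can be chosen to contain a given admissible pair. By Proposition \ref{prop:hilbopen} and Theorem \ref{teo:openfg}, $B_0$ is finitely generated over $A_0$ for every admissible pair. In particular, the linear span $B_0A$ is a finitely generated $A$-module.

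Suppose $B$ is not finitely generated. Then there is an increasing sequence of admissible pairs with $B_{i+1}\not\subset B_iA$. The closures $A_\infty,B_\infty$ of the unions form an admissible pair. By Lemma \ref{lem:elem}(i), $B_\infty=\bigcup_iB_iA_\infty$. Finite generation gives $B_\infty=B_iA_\infty$ for some $i$. This contradicts the choice of $B_{i+1}$.
\end{proof}

\section{Algebraic coverings and involutions}\label{sec:ring}

We now construct an involution on a finite ring extension. The normalization below is of Perron--Frobenius type; an idea of this kind is used for algebras in tensor $C^*$-categories in \cite{CGGH}.

\begin{teo}\label{teo:ring}
Let $A$ be a simple $C^*$-algebra. Let $R\supset A$ be an algebra without non-zero nilpotent ideals, finitely generated over $A$ on each side. Then there is an isomorphism of $R$ onto a $C^*$-algebra which is a $*$-homomorphism on $A$.
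\end{teo}

\begin{proof}
By Theorem \ref{teo:bimod}, $R$ is a semisimple $A$-bimodule of finite length and has an $A$-invariant inner product. Fix a finite frame $w_1,\dots,w_r$ for it. As an $R$-$A$-bimodule, $R$ has a finite composition series. Let $Z$ be one of its factors. It is finitely generated over $A$ on each side, so it too has an $A$-invariant inner product.

Let $D$ be the $C^*$-algebra of endomorphisms of the right Hilbert $A$-module $Z$. The action of $R$ gives a homomorphism $\theta:R\to D$. It is an injective $*$-homomorphism on $A$, and we identify $A$ with its image. As a left $A$-module, $D$ is a direct summand of some $Z^n$, so it is finitely generated. By Theorem \ref{teo:fgexp} there is a conditional expectation $D\to A$ algebraically of index-finite type, which makes $D$ a Hilbert $A$-module. Let $D_1\supset D$ be the $C^*$-algebra of endomorphisms of this module. There is a faithful conditional expectation $E_1:D_1\to D$, namely the dual expectation \cite[Section 2.3]{Wat}.

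The algebra $Q=A'\cap D$ consists of the endomorphisms of the semisimple $A$-bimodule $Z$ of finite length. By the Gelfand--Mazur theorem it is finite-dimensional. Put
$$
\Lambda(x)=\sum_j\theta(w_j)x\theta(w_j)^*,\qquad x\in D_1.
$$
If $x$ commutes with $A$, then so does $\Lambda(x)$. Indeed, for $a\in A$,
$$
a\Lambda(x)=\sum_{j,k}\theta(w_k)x\<w_k,aw_j\>\theta(w_j)^*
=\sum_k\theta(w_k)x\theta(a^*w_k)^*=\Lambda(x)a.
$$

So $\Lambda$ restricts to a positive map on $Q$. By Brouwer's theorem, $\Lambda(g)=\lambda g$ for some non-zero $g\in Q_+$ and $\lambda\ge0$. The support $s$ of $g$ satisfies $(1-s)\theta(w_j)s=0$. Since $R=\sum w_jA$, the module $sZ$ is $R$-invariant. Hence $s=1$, so $g$ is invertible and $\lambda>0$.

Replace $\theta$ by $g^{-1/2}\theta(\cdot)g^{1/2}$. This changes neither its kernel, nor its restriction to $A$, nor the simplicity of $Z$. Put $v_j=\lambda^{-1/2}\theta(w_j)$ for the new $\theta$, and redefine $\Lambda(x)=\sum v_jxv_j^*$. Now $\Lambda(1)=1$. Let $\tau$ be a $\Lambda$-invariant state of $Q$, with support $s'$. From $\tau(\Lambda(1-s'))=0$ we get $s'v_j(1-s')=0$. So $(1-s')Z$ is a proper $R$-invariant submodule. Hence $s'=1$ and $\tau$ is faithful.

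By Theorem \ref{teo:bimod}, the sub-bimodule $\theta(R)\subset D$ is the range of a projection $e\in A'\cap D_1$. It is invariant under left multiplication by $v_j$. Therefore $\Lambda(e)=e\Lambda(e)e\le e$. We have $E_1(e)\in Q$ and $E_1\Lambda=\Lambda E_1$, so
$$
\tau E_1(e-\Lambda(e))=0 .
$$
Faithfulness gives $\Lambda(e)=e$, and hence $\Lambda(1-e)=1-e$. It follows that $ev_j(1-e)=0$. So $e$ commutes with every $v_j$, and thus with $\theta(R)$ and $\theta(R)^*$. Applying $\theta(R)^*$ to the vector $1\in\theta(R)$, we obtain $\theta(R)^*\subset\theta(R)$.

Thus $\theta(R)$ is a $C^*$-algebra. Each of its ideals is a sub-bimodule, hence closed and finitely generated on the right. By the open mapping theorem, an approximate unit of such an ideal converges to the identity uniformly on its unit ball. So the ideal is unital. Since $\theta(R)$ has finite length, it is a finite direct sum of simple $C^*$-algebras.

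Doing this for every composition factor, we obtain finitely many homomorphisms of $R$ onto simple $C^*$-algebras, all $*$-preserving on $A$. Their common kernel annihilates all the composition factors. So it is nilpotent, and therefore zero. Keep one homomorphism for each distinct kernel. These kernels are maximal ideals, so by the Chinese remainder theorem the direct sum of the retained homomorphisms is the required isomorphism.
\end{proof}

\section{Coverings and proper outerness}\label{sec:outer}

In this section the simple algebra $A$ may be non-unital. Let $X$ be a right Hilbert $A$-module with a non-degenerate left action of $A$ by a $*$-homomorphism. As in \cite{KM}, call $X$ \emph{aperiodic} if
$$
\inf\{\|dxd\|:d\in D_+,\ \|d\|=1\}=0
$$
for each $x\in X$ and each non-zero hereditary subalgebra $D\subset A$.

Let $A$ act irreducibly on $H$, and suppose $H$ has finite multiplicity $m$ in $X\otimes_AH$. Choose isometric intertwiners $T_1,\dots,T_m:H\to X\otimes_AH$ with orthogonal ranges. They span the space of intertwiners. Define bimodule maps
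$$
w_i:X\to\BB(H),\qquad w_i(x)\eta=T_i^*(x\otimes\eta).
$$
The next argument follows the pattern of Kishimoto's proof for automorphisms \cite{Kis}.

\begin{lem}\label{lem:aper}
Suppose $\Theta\circ w_i=0$ for all $i$ and all ucp maps $\Theta:\BB(H)\to I(\wt A)$ which are the identity on $\wt A$. Then $X$ is aperiodic.
\end{lem}

\begin{proof}
Fix $x$, $D$ and $\e>0$. We first find a unit vector $\xi\in\overline{DH}$ with
\begin{equation}\label{eq:small}
\sum_i|\<\xi,w_i(x)\xi\>|^2<\e^2.
\end{equation}
If $A=\KK(H)$, then $I(\wt A)=\BB(H)$, so $w_i=0$ and any such vector will do. Otherwise $\wt A\cap\KK(H)=0$, and we can choose $\Theta$ vanishing on $\KK(H)$. Take $d_0\in D_+$ of norm one and a state $\w$ of $I(\wt A)$ with $\w(d_0)=1$. The state $\w\Theta$ vanishes on the compact operators, so by Glimm's lemma \cite[11.2.1]{Dix} it is a weak$^*$ limit of vector states. The corresponding vectors $\eta$ satisfy $\|d_0\eta-\eta\|\to0$ and $\<\eta,w_i(x)\eta\>\to0$. Normalizing a suitable $d_0\eta$ gives \eqref{eq:small}.

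Let $d_\a\in\wt A$ be an excising net for $\f=\w_\xi|_{\wt A}$. Choose functionals $f_\a$ on $X$ of norm at most one with $f_\a(d_\a xd_\a)=\|d_\a xd_\a\|$. Let $f$ be any cluster point of $f_\a(d_\a\cdot d_\a)$. Then
$$
|f(y)|^2\le\lim_\a\|d_\a\<y,y\>d_\a\|=\|y\otimes\xi\|^2.
$$
So $f(y)=\<k,y\otimes\xi\>$ for some $k\in X\otimes_AH$ with $\|k\|\le1$. For $l\in L_\f$ we have $f(l^*y)=0$ for all $y$, hence $lk=0$. Therefore $a\xi\mapsto ak$ is a bounded intertwiner, and $k=\sum c_iT_i\xi$ with $\sum|c_i|^2\le1$. By \eqref{eq:small}, $|f(x)|<\e$. Thus $\limsup_\a\|d_\a xd_\a\|\le\e$.

Finally, transitivity gives a positive contraction $c\in D$ with $c\xi=\xi$. The elements $cd_\a c\in D_+$ have norm one, and $\|cd_\a c-d_\a\|\to0$ because $1-c\in L_\f$.
\end{proof}

\begin{teo}\label{teo:outer}
The bimodule $X$ is aperiodic in each of the following cases.
\begin{enumerate}[\rm (i)]
\item $X=A$ with the left action given by an irreducible endomorphism $\rho$ of finite index which is not an inner automorphism.
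\item $A$ is unital, $X$ is finitely generated on each side, and $X$ has no sub-bimodule isomorphic to $A$.
\end{enumerate}
\end{teo}

\begin{proof}
(i) Let $E:A\to\rho(A)$ be an expectation with $\kappa E-\mathrm{id}$ positive. For $a\in A$ and $e\in\rho(A)_+$ we have
$$
\|a-ae\|^2\le\kappa\|(1-e)E(a^*a)(1-e)\|.
$$
So $\rho$ is non-degenerate. The space $X\otimes_AH$ is $H$ with the action $\rho$. Suppose $T_1,\dots,T_m$ are isometries with orthogonal ranges and $T_ia=\rho(a)T_i$. For a unit vector $\xi$, the vectors $T_i\xi$ define orthogonal pure states of $A$ with a common restriction $\chi$ to $\rho(A)$. Take orthogonal positive contractions $b_i\in A$ at which the respective states equal $1$. Then $m\le\kappa\sum_i\chi(E(b_i))\le\kappa$. So the multiplicity is finite, and $w_i(x)=T_i^*x$.

Let $\Theta$ be as in Lemma \ref{lem:aper} and put $z=\Theta(T_i)$. Extending $\rho$ unitally, we have $zx=\rho(x)z$ for $x\in\wt A$. So \eqref{eq:row} holds with $C=1$, and Proposition \ref{prop:key} gives $\rho(A)z=zA\subset A$. By non-degeneracy, $Az\subset A$ as well. Thus $z$ defines a multiplier $t$ of $A$ with $ta=\rho(a)t$. The element $t^*t$ is scalar because $A$ is simple, and $tt^*$ is scalar because $\rho$ is irreducible. If $t\ne0$, then $\rho$ is inner. Hence $t=0$, so $\Theta(w_i(x))=z^*x=0$. Apply Lemma \ref{lem:aper}.

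(ii) Since $X$ is projective on the right and $H=A\xi$, every vector of $X\otimes_AH$ has the form $x\otimes\xi$. So this space is a finitely generated left $A$-module, and the multiplicity is finite by Lemma \ref{lem:elem}(ii). By Theorem \ref{teo:closed}, each $\Theta\circ w_i$ is a bimodule map $X\to A$. The bimodule $A$ is simple and $X$ is semisimple by Theorem \ref{teo:bimod}, so the hypothesis forces this map to vanish. Apply Lemma \ref{lem:aper} again.
\end{proof}

In particular, let $A\subset B$ have properties 2)--5) of Theorem \ref{teo:main}, with $A$ simple and $A'\cap B=\C$. Then (ii) applies to $X=\ker E$. Hence the inclusion is aperiodic, and by \cite[Theorem 3.6]{KM} the expectation $E$ is the only ucp map $B\to I(A)$ which is the identity on $A$.

\begin{thebibliography}{99}

\bibitem{Ake} C.~A. Akemann, \emph{Left ideal structure of $C^*$-algebras}, J. Funct. Anal. \textbf{6} (1970), 305--317.

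\bibitem{AAP} C.~A. Akemann, J.~Anderson, G.~K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem{BDH} M.~Baillet, Y.~Denizeau, J.-F. Havet, \emph{Indice d'une esp\'erance conditionnelle}, Compositio Math. \textbf{66} (1988), 199--236.

\bibitem{Bla} B.~Blackadar, \emph{Operator algebras}, Springer, Berlin, 2006.

\bibitem{BG} E.~Blanchard, I.~Gogi\'c, \emph{On unital $C(X)$-algebras and $C(X)$-valued conditional expectations of finite index}, Linear Multilinear Algebra \textbf{64} (2016), 2406--2418.

\bibitem{CGGH} S.~Carpi, T.~Gaudio, L.~Giorgetti, R.~Hillier, \emph{Haploid algebras in $C^*$-tensor categories and the Schellekens list}, Comm. Math. Phys. \textbf{402} (2023), 169--212.

\bibitem{Chi} A.~Chirvasitu, \emph{Non-commutative branched covers and bundle unitarizability}, arXiv:2409.03531.

\bibitem{Dix} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

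\bibitem{FK} M.~Frank, E.~Kirchberg, \emph{On conditional expectations of finite index}, J. Operator Theory \textbf{40} (1998), 87--111.

\bibitem{GYZ} L.~Giorgetti, W.~Yuan, X.~Zhao, \emph{Separable algebras in multitensor $C^*$-categories are unitarizable}, arXiv:2312.12019.

\bibitem{Haa} U.~Haagerup, \emph{Solution of the similarity problem for cyclic representations of $C^*$-algebras}, Ann. of Math. (2) \textbf{118} (1983), 215--240.

\bibitem{Ham} M.~Hamana, \emph{Injective envelopes of $C^*$-algebras}, J. Math. Soc. Japan \textbf{31} (1979), 181--197.

\bibitem{I02} M.~Izumi, \emph{Inclusions of simple $C^*$-algebras}, J. Reine Angew. Math. \textbf{547} (2002), 97--138.

\bibitem{I24} M.~Izumi, \emph{Minimal compact group actions on $C^*$-algebras with simple fixed point algebras}, arXiv:2405.03231.

\bibitem{Joh} B.~E. Johnson, \emph{Continuity of homomorphisms of algebras of operators. II}, J. London Math. Soc. (2) \textbf{1} (1969), 81--84.

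\bibitem{KW} T.~Kajiwara, Y.~Watatani, \emph{Jones index theory by Hilbert $C^*$-bimodules and $K$-theory}, Trans. Amer. Math. Soc. \textbf{352} (2000), 3429--3472.

\bibitem{Kec} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, New York, 1995.

\bibitem{Kis} A.~Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple $C^*$-algebras}, Comm. Math. Phys. \textbf{81} (1981), 429--435.

\bibitem{KM} B.~K. Kwa\'sniewski, R.~Meyer, \emph{Aperiodicity: the almost extension property and uniqueness of pseudo-expectations}, Int. Math. Res. Not. IMRN (2022), 14384--14426.

\bibitem{OR} J.~Ohm, D.~E. Rush, \emph{Content modules and algebras}, Math. Scand. \textbf{31} (1972), 49--68.

\bibitem{PT} A.~Pavlov, E.~Troitsky, \emph{Quantization of branched coverings}, Russ. J. Math. Phys. \textbf{18} (2011), 338--352; arXiv:1002.3491.

\bibitem{Pis} G.~Pisier, \emph{Similarity problems and completely bounded maps}, 2nd ed., Lecture Notes in Math. \textbf{1618}, Springer, Berlin, 2001.

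\bibitem{SW} K.~Sait\^o, J.~D.~M. Wright, \emph{Outer automorphisms of injective $C^*$-algebras}, Math. Scand. \textbf{54} (1984), 40--50.

\bibitem{Sak} S.~Sakai, \emph{Derivations of simple $C^*$-algebras}, J. Funct. Anal. \textbf{2} (1968), 202--206.

\bibitem{Wat} Y.~Watatani, \emph{Index for $C^*$-subalgebras}, Mem. Amer. Math. Soc. \textbf{83} (1990), no.~424.

\end{thebibliography}

\end{document}
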